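# The clamped Willmore flow of graphs with scale-critical initial and boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the clamped Willmore flow of graphs over a bounded planar $C^1$ domain. The initial function is only Lipschitz, and the prescribed normal derivative is only bounded and measurable. We prove short-time existence and uniqueness near every $C^1$ graph. Near every minimal graph that is $C^1$ up to the boundary, we prove global existence and exponential convergence. In both cases closeness is measured by slopes alone. As a consequence, the stationary clamped problem is solvable for all boundary data of small slope.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^1$ boundary, outer normal $\nu$ and unit tangent $\mathbf t$. Put $Q=\sqrt{1+|\nabla u|^2}$, $H=\operatorname{div}(\nabla u/Q)$ and $a(p)=I-p\otimes p/(1+|p|^2)$. The graph of $u$ moves by the Willmore flow if
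$$u_t+F[u]=0,\qquad F[u]=Q\operatorname{div}\Big(\frac{a(\nabla u)}{Q}\nabla(QH)-\frac{H^2}{2Q}\nabla u\Big);\tag{1}$$
see [G1, §2]. Expanding gives
$$F[u]=a^{ij}a^{kl}u_{ijkl}+b(\nabla u)[D^2u,D^3u]+c(\nabla u)[D^2u,D^2u,D^2u],\tag{2}$$
where the multilinear forms $b,c$ depend smoothly on $\nabla u$. The clamped problem prescribes $u(\cdot,0)=u_0$, and $u=g_0:=u_0|_{\partial\Omega}$, $\partial_\nu u=g$ on $\partial\Omega$.

### Previous results

Gulyak [G1] assumes $\partial\Omega,g_0\in C^{4+\alpha}$ and $g=\partial_\nu u_0\in C^{3+\alpha}$. He proves short-time existence and uniqueness for $u_0\in C^{1+\alpha}(\overline\Omega)$. For small Lipschitz $u_0$ he proves existence, with uniqueness only within his fixed-point set. He obtains global existence and exponential convergence when
$$\|\nabla u_0\|_\infty+\|g_0\|_{C^{4+\alpha}}+\|g\|_{C^{3+\alpha}}$$
is small. A local theory for homogeneous boundary data appears earlier in [LPW].

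Blatt and Schlierf [BS] treat immersions with smooth boundary curve and smooth conormal. They prove a lifespan estimate at the $C^{1+\alpha}$ level. In genus zero they prove global existence and convergence below explicit energy thresholds.

For the stationary problem, Gulyak [G2] constructs Willmore graphs when the boundary slope is below a threshold that depends on a stronger norm of the data. This is a Hölder norm on $C^{1+\alpha}$ domains and a Besov norm on Lipschitz domains. He states the goal of a threshold depending only on $\Omega$, and leaves it open even for smooth domains.

Critical Lipschitz theories are known for the Willmore flow of entire graphs [KL, CHN1], and for mean curvature flow with zero boundary values on smooth domains [CHN2].

### New results

*Data* are a pair $(u_0,g)\in C^{0,1}(\overline\Omega)\times L^\infty(\partial\Omega)$. They prescribe the boundary gradient $\mathbf p=(\partial_{\mathbf t}g_0)\mathbf t+g\nu$. A Lipschitz function $U$, smooth in the interior, *attains the boundary data* if $U=g_0$ on $\partial\Omega$ and $\nabla U\to\mathbf p$ nontangentially almost everywhere.

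A *solution* on $(0,T]$ is a function $u\in C^\infty(\Omega\times(0,T])\cap C(\overline\Omega\times[0,T])$ such that:

- $u$ satisfies (1), $u(0)=u_0$, and $\nabla u$ is bounded;
- $u_t$ is bounded on $\Omega\times[t_0,T]$ for each $t_0>0$;
- $u(t)$ attains the boundary data for each $t>0$.

This includes the solutions of [G1]. For $\bar u\in C^1(\overline\Omega)$ set
$$\mathcal D=\|\nabla u_0-\nabla\bar u\|_{L^\infty(\Omega)}+\|g-\partial_\nu\bar u\|_{L^\infty(\partial\Omega)}.$$
Then $|\mathbf p-\nabla\bar u|\le\mathcal D$ almost everywhere on $\partial\Omega$.

**Theorem A.** For each $M$ there are $\varepsilon_0,\eta_0,C_0>0$, depending only on $M$ and with $C_0\varepsilon_0\le\eta_0$, such that (a) and (b) hold for every $\bar u\in C^1(\overline\Omega)$ with $|\nabla\bar u|\le M$.

(a) For $0<\varepsilon\le\varepsilon_0$ there is $T=T(\Omega,\bar u,M,\varepsilon)>0$ such that all data with $\mathcal D\le\varepsilon$ have a solution on $(0,T]$ satisfying
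$$|\nabla u-\nabla\bar u|+t^{3/4}|u_t|\le C_0\varepsilon.$$

(b) On any time interval, given data have at most one solution with $|\nabla u-\nabla\bar u|\le\eta_0$.

(c) Every $u_0\in C^1(\overline\Omega)$, with $g=\partial_\nu u_0$, has a solution in $C([0,T];C^1(\overline\Omega))$ for some $T>0$. It is the only solution in that space.

Now let $\bar u\in C^1(\overline\Omega)\cap C^\infty(\Omega)$ be a minimal graph, with area element $\bar Q$. Define
$$L\phi=\operatorname{div}\big(\bar Q^{-1}a(\nabla\bar u)\nabla\phi\big),\qquad \lambda_1=\inf_{0\ne\phi\in C_c^\infty(\Omega)}\frac{\int\bar Q\,(L\phi)^2}{\int\phi^2/\bar Q}.$$
Poincaré's inequality gives $c\|\phi\|_2^2\le-\int\phi L\phi$, so $\lambda_1>0$. For $\bar u=0$ it is the first clamped-plate eigenvalue.

**Theorem B.** Let $\bar u$ be such a minimal graph and let $0<\lambda<\lambda_1$. There are $\varepsilon_1,C>0$, depending only on $\Omega,\bar u,\lambda$, with the following property. If $\mathcal D\le\varepsilon_1$, there is a solution on $(0,\infty)$, unique as in Theorem A(b). There is also a function $u_\infty$ attaining the boundary data, with $F[u_\infty]=0$, such that
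$$\|\nabla u(t)-\nabla\bar u\|_\infty\le C\mathcal D,\qquad \|u(t)-u_\infty\|_{W^{1,\infty}}\le C\mathcal De^{-\lambda t}\qquad(t\ge0).$$
For $t\ge(\operatorname{diam}\Omega)^4$ the second estimate holds in $C^{1,3/4}(\overline\Omega)$.

If also $\partial\Omega,g_0\in C^{4+\alpha}$ and $g\in C^{3+\alpha}$, with norms of any size, then the convergence is exponential in $C^{4+\beta}(\overline\Omega)$ for all $0<\beta<\alpha<1$.

Taking $\bar u=0$ and extending $g_0$ with the same Lipschitz constant gives the following.

**Corollary C.** There is $\varepsilon(\Omega)>0$ such that all boundary data with $\operatorname{Lip}(g_0)+\|g\|_\infty\le\varepsilon(\Omega)$ are attained by a Willmore graph.

This achieves the goal stated in [G2] on every $C^1$ domain. If $\partial\Omega$ is connected, $\operatorname{Lip}(g_0)$ is comparable to $\|\partial_{\mathbf t}g_0\|_\infty$. Otherwise it also controls the height differences between boundary components.

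Already for $\bar u=0$, Theorem B replaces the smallness hypothesis of [G1] by the scale-invariant condition that $\|\nabla u_0\|_\infty+\|g\|_\infty$ be small. It lowers the regularity of the domain from $C^{4+\alpha}$ to $C^1$, and it removes the compatibility condition $g=\partial_\nu u_0$. The regularity of the data cannot be lowered further for solutions with bounded gradient.

For example, take $u_0=0$ on a disc, and let $g$ be a small multiple of the indicator of an arc. Then $\mathbf p\notin H^{1/2}$, so the second fundamental form fails to be square integrable at every positive time. Such data lie outside the setting of [BS]. Conversely, our results do not cover the non-graphical surfaces of [BS] or the Lipschitz domains of [G2].

### Method

We first construct an exact stationary solution in a boundary collar, which carries all the roughness of the boundary data (§§5–6). The flow differs from it by $O(\operatorname{dist}(x,\partial\Omega)^{7/4})$, and this difference is controlled by a weighted linear estimate (§§3–4).

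Several devices are borrowed. Fixed points in Carleson-type norms follow [KT, KL]. Normalizing the coefficient of the purely normal derivative is familiar from second-order theory [KP, DPP]. We also use Simon's blow-up method [Si] and Angenent's parameter trick [An]. Interior Schauder estimates, and classical solvability of linear Dirichlet problems on smooth domains [So], are used freely.

## 2. Notation and an interior estimate

Equation (1) is invariant under $u\mapsto R^{-1}u(Rx,R^4t)$, so we assume $\operatorname{diam}\Omega=1$. Write $P_R(x,t)=B_R(x)\times(t-R^4,t]$.

**Lemma 1.** Let $u$ be a smooth solution of (1) on $P_1$ with $|\nabla u-p|\le\eta$, where $p$ is constant and $|p|\le M$. If $\eta$ is small in terms of $M$, then $|\partial_t^jD^ku|\le C(j,k,M)\eta$ on $P_{1/2}$ whenever $4j+k\ge2$.

*Proof.* Put $q=\sum_{k=2}^5|D^ku|^{1/(k-1)}$, and suppose first that $q\le2$ on $P_1$. Then $\nabla u_t$ is bounded. By interpolation, $\nabla u,\dots,D^4u$ are uniformly Hölder continuous in space and time. The functions $\partial_iu-p_i$ solve the linearized equation and are bounded by $\eta$. Schauder estimates and bootstrapping give the conclusion. In particular, $q(0)\le C\eta^{1/4}<1$.

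In general, let $z_*$ maximize $(7/8-\|z\|)q(z)$ on $\overline{P_{7/8}}$, where $\|(x,t)\|=\max(|x|,|t|^{1/4})$. If the maximum is at least $2$, then $q\le2q(z_*)$ on $P_{1/q(z_*)}(z_*)$. Rescaling this cylinder gives a solution with $q\le2$ and $q(0)=1$, a contradiction. Hence $q\le16$ on $P_{3/4}$, and the first case applies on cylinders of radius $1/8$. ∎

Fix $\delta=3/4$. For $z=(x,t)\in\Omega\times(0,T]$ put
$$d=\operatorname{dist}(x,\partial\Omega),\quad \tau=\min(t,1)^{1/4},\quad \rho=\min(d,\tau),\quad \omega=\rho^{1+\delta}\tau^{-\delta}\le\rho.$$
These weights vary by bounded factors on $P_{\rho/2}(z)$.

Let $|w|_{k,z}$ be the parabolic Hölder norm of order $k+\frac12$ of $(\xi,\sigma)\mapsto w(x+\rho\xi,t+\rho^4\sigma)$ on $P_{1/4}$. Put $[w]_z=|w-w(z)|_{4,z}$ and
$$\|w\|_X=\sup_z\frac{|w|_{4,z}}{\omega},\qquad \|f\|_Y=\sup_z\frac{\rho^4|f|_{0,z}}{\omega},\qquad N(w)=\sup_z\frac{[w]_z}{\rho}.$$
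Then $X$ and $Y$ are Banach spaces, and $N(w)\le2\|w\|_X$.

For a function of $x$ alone, $|\phi|_{k,x}$ is the $C^{k+1/2}(B_{1/4})$ norm of $\xi\mapsto\phi(x+d(x)\xi)$. Since $\rho\le d$,
$$N(\phi)\le C\sup_x|\nabla\phi|_{3,x},\qquad \|\phi\|_Y\le C\sup_x d^{3-\delta}|\phi|_{0,x}.\tag{3}$$

We work in two settings, with $|\nabla\bar u|\le M$ on $\Omega$ in both.

- **(L)** $\bar u\in C^\infty(\mathbb R^2)$, $\lambda=0$, and $T\le T_0(\Omega,\bar u)$ is small. Constants $C$ depend only on $M$.
- **(G)** $\bar u$ is as in Theorem B, $0\le\lambda<\lambda_1$, and $T<\infty$ is arbitrary. Constants may depend on $\Omega,\bar u,\lambda$, but not on $T$.

In both settings,
$$\lim_{r\to0}\ \sup_\Omega\ \min(d,r)^{k-1}|D^k\bar u|=0\qquad(k\ge2).\tag{4}$$
In (G) this follows from Lemma 1 and the uniform continuity of $\nabla\bar u$. In particular $N(\bar u)\le C$.

Let $A=DF[\bar u]$. On a fixed cylinder, $F$ is a smooth map between the Hölder spaces of orders $4+\frac12$ and $\frac12$, with derivatives bounded on bounded sets. Rescaling gives
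$$|w_t|_{0,z}+|Aw|_{0,z}\le C\rho^{-4}[w]_z,\qquad |F[u]-F[u']-A(u-u')|_{0,z}\le C\eta\rho^{-4}[u-u']_z,\tag{5}$$
provided $N(u-\bar u),N(u'-\bar u)\le\eta\le1$.

We also need an extension of initial values. Fix a mollifier $\varphi$ and a regularized distance $\tilde d$ with $d/C\le\tilde d\le d$ and $|D^k\tilde d|\le C_kd^{1-k}$. Fix a smooth $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. If $w_0$ is Lipschitz and vanishes on $\partial\Omega$, extend it by zero and set
$$Sw_0(\cdot,t)=\psi(\tilde d/t^{1/4})\,(\varphi_{t^{1/4}}*w_0).$$
This vanishes on $\{d\le t^{1/4}\}$. Using $|w_0|\le d\|\nabla w_0\|_\infty$ where the cutoff varies, one obtains
$$|Sw_0-w_0|\le Ct^{1/4}\|\nabla w_0\|_\infty,\qquad [Sw_0]_z\le C\omega\|\nabla w_0\|_\infty.\tag{6}$$

## 3. The linear parabolic problem

**Proposition 2.** In both settings, for each $f\in Y$ there is a unique $w\in X$ with $(\partial_t+A-\lambda)w=f$. Moreover $\|w\|_X\le C\|f\|_Y$.

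*Proof.* Choose smooth domains $\Omega^j\Subset\Omega$ that exhaust $\Omega$ and have uniformly $C^1$ boundaries. Superlevel sets of mollifications of a defining function will do. We first prove the estimate for $w\in X$, simultaneously on $\Omega$ and on all $\Omega^j$, each with its own distance function.

Put $m=\sup|w|/\omega$. Interior Schauder estimates give
$$\|w\|_X\le C(m+\|f\|_Y).\tag{7}$$

*Step 1: small scales.* We claim that there are $K=K(M)$ and $r=r(\Omega,\bar u,\lambda)>0$ such that
$$|w(z)|\le\omega(z)\big(m/2+K\|f\|_Y\big)\qquad\text{if }\rho(z)\le r.\tag{8}$$

Otherwise, for each $n$ there is a triple $(\Omega,\bar u,\lambda)$ for which the inequality with $K=n$ has counterexamples with arbitrarily small $\rho$. Choose counterexamples $w_n,f_n,z_n=(x_n,t_n)$ with $m=1$. Then $|w_n(z_n)|\ge\omega(z_n)/2$ and $\|f_n\|_Y\le1/n$. With $\rho_n=\rho(z_n)$, set
$$W_n(x,t)=w_n(x_n+\rho_nx,\ t_n+\rho_n^4t)/\omega(z_n).$$

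We may take $\rho_n$ as small as we wish after fixing the $n$-th triple. Along a subsequence we can therefore arrange that:

- the rescaled domains converge to a plane or half-plane $D$;
- $t_n/\rho_n^4\to t_*\in[1,\infty]$;
- by (4), the rescaled operators converge locally smoothly in $D$ to $\partial_t+(a^{ij}(p)\partial_i\partial_j)^2$, with $p$ constant.

By Schauder estimates, a subsequence of $W_n$ converges to a solution $W$ of the homogeneous limit equation on $D\times(-t_*,0]$, with $|W(0,0)|\ge1/2$. Let $y=\operatorname{dist}(x,\partial D)\in(0,\infty]$. For $k=0,1,2$,
$$|D^kW|\le\begin{cases}Cy^{1+\delta-k}&\text{if }t_*=\infty,\\ C(t_*)\min(y,\theta)^{1+\delta-k}\theta^{-\delta},\quad\theta=(t+t_*)^{1/4},&\text{if }t_*<\infty.\end{cases}$$
In the first case $D$ is a half-plane. In the second, $W\to0$ uniformly as $t\downarrow-t_*$, and we extend $W$ by zero to earlier times.

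Since $\delta>1/2$, $D^2W$ is square integrable on bounded subsets of $D\times(-\infty,0]$. Thus $W$ is an ancient weak solution with zero clamped data on $\partial D$. The standard local estimate for constant coefficients, in the interior or at a flat boundary (see, e.g., [DK]), gives
$$\sup_{P_R}|D^2W|\le CR^{-2}\sup_{P_{2R}}|W|\le CR^{\delta-1}\qquad(R\ge1).$$
Here the cylinders are intersected with the domain, and are centred on $\partial D$ if it is nonempty. Hence $D^2W=0$, and so $W_t=0$. The boundary or initial condition forces $W=0$, a contradiction.

In (L), take $T_0\le r^4$. Then (7) and (8) prove the estimate.

*Step 2: large scales in (G).* Since $\bar u$ has $H=0$, (1) gives $Aw=\bar QL(\bar QLw)$. For fixed $t>0$ we have $D^kw=O(d^{1+\delta-k})$ for $k\le4$, and $d^{2\delta-2}$ is integrable. So $wAw$ and $ww_t$ are integrable, and $L(\psi(n\tilde d)w)\to Lw$ in $L^2$. Consequently
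$$\int wAw/\bar Q=\int\bar Q(Lw)^2\ge\lambda_1\int w^2/\bar Q.$$
It follows that
$$\frac12\frac{d}{dt}\int\frac{w^2}{\bar Q}+(\lambda_1-\lambda)\int\frac{w^2}{\bar Q}\le\|w\|_X\|f\|_Y\int\frac{\omega^2}{\rho^4}\,dx\le C\tau^{-2}\|w\|_X\|f\|_Y.$$
Since $w(0)=0$ and $\tau^{-2}$ is integrable at $0$, we get $\|w(t)\|_2^2\le C\|w\|_X\|f\|_Y$.

If $\rho(z)\ge r$, averaging over $B_\sigma(x)$ with $\sigma<r$ gives
$$|w(z)|\le C\sigma\|w\|_X+C\sigma^{-1}\|w(t)\|_2\le C\sigma\|w\|_X+C\sigma^{-3}\|f\|_Y.$$
Here $\omega(z)\ge r^{1+\delta}$. For small $\sigma$, this combines with (7) and (8) to prove the estimate.

*Step 3: existence.* Put $f_n=\psi(n\tilde d)\psi(n^4t)f$. For $j=j(n)$ large, $\|f_n\|_{Y(\Omega^j)}\le C\|f\|_Y$. Solve the problem classically on $\Omega^j$, with right side $f_n$ and zero initial and clamped data.

The solution is $O(\min(d^2,t))$, hence $O(\omega)$, in terms of the weights of $\Omega^j$. By interior Schauder estimates it belongs to $X(\Omega^j)$. The uniform estimate therefore applies, and a subsequential limit solves the problem on $\Omega$. Uniqueness follows from the estimate. ∎

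## 4. The flow near an approximate solution

Both lemmas of this section hold in (L) and in (G).

**Lemma 3.** Let $\Phi\in C^\infty(\Omega)$ attain the boundary data, and suppose
$$N(\Phi-\bar u)+\|\nabla(u_0-\Phi)\|_\infty+\|F[\Phi]\|_Y\le\mu.$$
If $\mu\le1/C$, there is a solution $u=\Phi+S(u_0-\Phi)+w$ with $\|w\|_X\le C\mu$. It satisfies $N(u-\bar u)\le C\mu$ and $t|u_t|\le C\mu\omega$.

*Proof.* Put $v=\Phi+S(u_0-\Phi)$. By (5) and (6), $N(v-\bar u)+\|v_t+F[v]\|_Y\le C\mu$. The equation for $w$ is
$$(\partial_t+A)w=-(v_t+F[v])-\big(F[v+w]-F[v]-Aw\big).$$
By (5) and Proposition 2 with $\lambda=0$, it defines a contraction on a ball of radius $C\mu$ in $X$.

The resulting $u$ is smooth by interior regularity. We have $|u-u_0|\le C\mu t^{1/4}$ and $|\nabla(u-\Phi)|\le C\mu(\rho/\tau)^\delta$, and $u=\Phi$ on $\partial\Omega$. So $u$ attains the initial and boundary data.

To bound the speed, put $u^\sigma(x,t)=u(x,\sigma t)$ for $\frac12\le\sigma<1$. Then $N(u^\sigma-\bar u)\le C\mu$, and $u^\sigma-u\in X$ by (6). Moreover
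$$u^\sigma_t+F[u^\sigma]=(\sigma-1)u_t(x,\sigma t),$$
and the right side has $Y$-norm at most $C\mu(1-\sigma)$. Proposition 2 and (5) give
$$\|u^\sigma-u\|_X\le C\mu\|u^\sigma-u\|_X+C\mu(1-\sigma).$$
Absorb the first term, divide by $1-\sigma$, and let $\sigma\to1$. ∎

**Lemma 4.** Let $u,u'$ be smooth solutions of equation (1) in $\Omega\times(0,T]$, continuous on $\overline\Omega\times[0,T]$, with $N(u-\bar u),N(u'-\bar u)\le\eta\le1/C$. Put $w=u-u'$ and $w_0=w(\cdot,0)$. If $|w|/\omega$ is bounded on $\{d\le t^{1/4}\}$, then
$$\|e^{\lambda t}(w-Sw_0)\|_X\le C\|\nabla w_0\|_\infty.$$

*Proof.* By continuity, $w_0$ is Lipschitz and vanishes on $\partial\Omega$. We check that $\tilde w=w-Sw_0$ belongs to $X$.

Where $d\le t^{1/4}/2$, we have $Sw_0=0$ on $P_{\rho/2}(z)$. Schauder estimates for the linear equation satisfied by $w$ then give $|\tilde w|_{4,z}=O(\omega)$.

Where $d\ge t^{1/4}/2$, the quantities $\omega,\rho,t^{1/4}$ are comparable. Integrating $|w_t|\le Ct^{-3/4}$ gives $|w-w_0|\le Ct^{1/4}$. Now (6) and the bound on $N(w)$ give the same conclusion.

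Apply Proposition 2 to $e^{\lambda t}\tilde w$. By (5), (6) and the fact that $Sw_0=0$ for $t\ge1$,
$$\|e^{\lambda t}\tilde w\|_X\le C\eta\|e^{\lambda t}\tilde w\|_X+C\|\nabla w_0\|_\infty.$$
Absorb the first term. ∎

## 5. A critical estimate in the half-plane

In this section $x=(s,y)$ with $y>0$, and $d=y$. Functions are periodic in $s$, and constants do not depend on the period. Define
$$E(w)=y|D^2w|^2+y^3|D^3w|^2,\qquad \mathcal C_\ell(\phi)=\sup_{|I|=\ell}\frac1\ell\int_{I\times(0,\ell)}\phi,$$
where $I$ ranges over intervals.

Let $\kappa$ be either the weight $1$ or the weight $(h+y)^\delta$ with $h>0$. For functions $w$ and pairs $f=(f_0,f_1)$, set
$$\|w\|_{\mathcal X_\kappa}=\sup_x\frac{|\nabla w|_{3,x}}{\kappa(y)}+\sup_\ell\frac{\mathcal C_\ell(E(w))^{1/2}}{\kappa(\ell)},$$
$$\|f\|_{\mathcal Y_\kappa}=\sup_x\frac{y^3|f_0|_{0,x}+y^2|f_1|_{1,x}}{\kappa(y)}+\sup_\ell\frac{\mathcal C_\ell(y^2|f_0|)+\mathcal C_\ell(y^3f_1^2)^{1/2}}{\kappa(\ell)}.$$
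We study the equation
$$\Delta^2w=f_0+\partial_sf_1.\tag{9}$$
It is essential that the derivative on $f_1$ is tangential.

**Lemma 5.** Let (9) hold classically on the closure of $\mathcal R=I\times(y_0,\ell)$, where $|I|=\ell$ and $y_0>0$. Suppose that on $\mathcal R$ we have $|D^kw|\le\Lambda y^{1-k}$ for $0\le k\le3$, and $|f_1|\le\Lambda y^{-2}$. Then
$$\int_{\mathcal R}E(w)\le C\Lambda^2\ell+C\int_{\mathcal R}\big(\Lambda y^2|f_0|+y^3f_1^2\big).$$

*Proof.* Write $\equiv$ for equality up to the divergence of a vector field bounded by $C\Lambda^2$. Such a divergence has integral $O(\Lambda^2\ell)$ over $\mathcal R$.

Put $\zeta=w/y$, so that $|\nabla\zeta|\le C\Lambda/y$. Then
$$y\zeta_yw_{yy}=y^2\zeta_y\zeta_{yy}+2y\zeta_y^2\equiv y\zeta_y^2,\qquad y\zeta_yw_{ss}=y^2\zeta_y\zeta_{ss}\equiv-y^2\zeta_s\zeta_{sy}\equiv y\zeta_s^2.$$
Adding these and using Young's inequality gives
$$\int_{\mathcal R}y|\nabla\zeta|^2\le\int_{\mathcal R}y(\Delta w)^2+C\Lambda^2\ell.$$
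Next,
$$yw\Delta^2w\equiv D^2(yw):D^2w=y|D^2w|^2+\partial_y|\nabla w|^2\equiv y|D^2w|^2.$$
By (9), the same expression is $\equiv ywf_0-y^2\zeta_sf_1$. Cauchy–Schwarz and the bound for $\nabla\zeta$ give the asserted estimate for $\int y|D^2w|^2$.

Finally, three integrations by parts give
$$-y^3\Delta w\,\Delta^2w\equiv y^3|D^3w|^2+O(y^2|D^2w||D^3w|).$$
By (9), the left side is also $\equiv-y^3f_0\Delta w+y^3f_1\Delta w_s$. Young's inequality finishes the proof. ∎

**Lemma 6.** For $f\in\mathcal Y_1$, equation (9) has exactly one periodic solution $w=\mathcal Gf$ such that $w/y$ is bounded and $\nabla w\to0$ nontangentially almost everywhere. For every weight $\kappa$ as above,
$$\|\mathcal Gf\|_{\mathcal X_\kappa}\le C\|f\|_{\mathcal Y_\kappa},$$
with $C$ independent of $h$.

*Proof.* For $x'=(s',y')$ put $R^2=(s-s')^2+(y+y')^2$ and $\theta=4yy'/R^2\in(0,1]$. Boggio's Green function for the clamped half-plane [GGS] satisfies
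$$G=\frac{R^2}{16\pi}\big(\theta+(1-\theta)\log(1-\theta)\big),\qquad \partial_sG=\frac{s-s'}{8\pi}\big(\theta+\log(1-\theta)\big).$$
Since $|s-s'|\le R\sqrt{1-\theta}$, we obtain
$$|G|\le Cy^2y'^2R^{-2},\qquad|\partial_sG|\le Cy^2y'^2R^{-3}.$$

Define $w=\int(Gf_0+\partial_sG\,f_1)\,dx'$. The region $2^jy\le R<2^{j+1}y$ lies in the box $\mathcal B_j=(s-\ell_j/2,s+\ell_j/2)\times(0,\ell_j)$, where $\ell_j=2^{j+2}y$. By Cauchy–Schwarz,
$$\frac{|w(x)|}{y}\le C\sum_{j\ge0}2^{-j}\bigg[\frac1{\ell_j}\int_{\mathcal B_j}y'^2|f_0|+\Big(\frac1{\ell_j}\int_{\mathcal B_j}y'^3f_1^2\Big)^{1/2}\bigg].\tag{10}$$
Thus the integral converges absolutely, and $w$ solves (9).

Since $\kappa(2^jy)\le2^{j\delta}\kappa(y)$ and $\delta<1$, we get $|w|\le Cy\kappa(y)\|f\|_{\mathcal Y_\kappa}$. Schauder estimates give the pointwise part of the norm. Lemma 5 gives the Carleson part, on taking $\Lambda=C\kappa(\ell)\|f\|_{\mathcal Y_\kappa}$ and letting $y_0\to0$.

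The measure $(y^2|f_0|+y^3f_1^2)\,dx$ is locally finite on $\mathbb R^2$ and singular with respect to length on $\{y=0\}$. Hence, for almost every $s_0$, it gives mass $o(r)$ to $B_r((s_0,0))$. Dominated convergence in (10) shows that $w=o(y)$ in every cone with such a vertex. Since $|D^2w|\le C/y$, interpolation gives $\nabla w\to0$ in these cones.

For uniqueness, consider a Fourier coefficient in $s$ of the difference of two solutions. It solves $(\partial_y^2-\xi^2)^2\phi=0$. It is $O(y)$ on $(0,\infty)$, and it is $o(y)$ at $0$ by dominated convergence. The first property leaves only multiples of $ye^{-|\xi|y}$, and the second excludes the nonzero ones. ∎

To extend boundary data, let
$$\mathsf P(s)=\frac1{\pi(1+s^2)},\qquad \mathsf K(s)=\frac2{\pi(1+s^2)^2},\qquad \mathcal E(b_0,b_1)=\mathsf K_y*b_0+y\,\mathsf P_y*b_1,$$
where $\Theta_y=y^{-1}\Theta(\cdot/y)$ for any kernel $\Theta$.

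**Lemma 7.** Let $b_0$ be Lipschitz and $b_1$ bounded, and put $\mathbf b=(b_0',b_1)$. Then $V=\mathcal E(b_0,b_1)$ is biharmonic, $V(\cdot,0)=b_0$, and $\|V\|_{\mathcal X_1}\le C\|\mathbf b\|_\infty$. Also $\nabla V\to\mathbf b$ nontangentially almost everywhere.

If $\mathbf b$ is continuous, then $|\nabla V-\mathbf b(s)|_{3,(s,y)}\to0$ uniformly as $y\to0$, and $\mathcal C_\ell(E(V))\to0$ as $\ell\to0$.

Here and below, a value at the base point, such as $\mathbf b(s)$, is treated as a constant inside a local norm.

*Proof.* Biharmonicity follows from $\mathsf K_y=\mathsf P_y-y\partial_y\mathsf P_y$ and the harmonicity of $\mathsf P_y$. We have
$$V_s=\mathsf K_y*b_0'+(\mathsf P')_y*b_1,\qquad V_y=-(s\mathsf K)_y*b_0'-(s\mathsf P')_y*b_1.$$
So $\nabla V$ is the convolution of $\mathbf b$ with a matrix-valued approximate identity.

For $k\ge2$, the entries of $y^{k-1}D^kV$ have the form $\Theta_y*\mathbf b$, where $\int\Theta=0$ and $|\Theta|+|\Theta'|\le C(1+|s|)^{-2}$. For such kernels the Fefferman–Stein estimate [Gr, §3.3] states that
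$$\mathcal C_\ell\big(|\Theta_y*\mathbf b|^2/y\big)\le C\|\mathbf b\|_\infty^2.$$
This proves the first part. The second follows by approximating $\mathbf b$ uniformly by smooth functions, for which $\Theta_y*\mathbf b=O(y^{1/2})$. ∎

## 6. Willmore graphs in a boundary collar

In this section $\bar u\in C^1(\overline\Omega)$ and $|\nabla\bar u|\le M$. Constants $C$ depend only on $M$.

**Proposition 8.** There is $\varepsilon_*=\varepsilon_*(M)>0$ such that, for each $0<\varepsilon\le\varepsilon_*$, there is $r_0=r_0(\Omega,\bar u,\varepsilon)>0$ with the following properties.

(a) To all data with $\mathcal D\le\varepsilon$ one can assign a smooth function $U$ on $\{0<d<2r_0\}\subset\Omega$ that attains the boundary data and satisfies $F[U]=0$. For $d(x)<r_0$,
$$|\nabla U-\nabla\bar u(x)|_{3,x}\le C\varepsilon.$$
For two such sets of data, $|\nabla(U_1-U_2)|_{3,x}\le C\|\mathbf p_1-\mathbf p_2\|_\infty$ there.

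(b) Let $U'\in C^\infty(\Omega)$ attain the same boundary data as $U$. Suppose that for $d(x)<r_1$,
$$|\nabla U'-\nabla\bar u(x)|_{3,x}\le\varepsilon_*,\qquad |F[U']|_{0,x}\le Kd^{\delta-3}.$$
Then $|U'-U|_{4,x}\le K'd^{1+\delta}$ for $d(x)<r_2$, where $K'$ and $r_2>0$ depend only on $\Omega,\bar u,M,\varepsilon,K,r_1$.

*Proof.* We treat the finitely many boundary components separately.

*Step 1: a biharmonic chart.* Parametrize a boundary curve of the graph of $\bar u$ by arclength, as $(\gamma(s),\bar u(\gamma(s)))$. Write its inner unit conormal as $(m(s),\nabla\bar u\cdot m(s))$. Let $\mathsf R(s)$ be the $3\times2$ matrix formed by the unit tangent and this conormal. It is continuous and has orthonormal columns. Also $|\det(\gamma',m)|\ge(1+M^2)^{-1/2}$.

Put
$$\Psi=\mathcal E(\gamma,m),\qquad\bar V=\mathcal E(\bar u\circ\gamma,\ \nabla\bar u\cdot m).$$
By Lemma 7, $\Psi$ is $C^1$ up to $y=0$, where $D\Psi=(\gamma',m)$. For small $r$ it is therefore a diffeomorphism from the periodic strip $\{0\le y<4r\}$ onto a collar of the component, with $y/C\le d\circ\Psi\le Cy$.

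Call $V$ *$\eta$-good* if $\Xi=(\Psi,V)$ satisfies
$$|D\Xi-\mathsf R(s)|_{3,(s,y)}\le\eta\quad(y\le3r),\qquad \sup_\ell\mathcal C_\ell\big(1_{\{y\le2r\}}E(\Xi)\big)\le\eta^2.\tag{11}$$
By Lemma 7 we may fix $r$ so small that $\bar V$ is $\varepsilon$-good and $|\nabla\bar u(\Psi(s,y))-\nabla\bar u(\gamma(s))|\le\varepsilon$ on the strip. Composition with $\Psi$ then preserves nontangential approach, and it changes the local Hölder norms by bounded factors.

*Step 2: the equation in the chart.* Let $U=V\circ\Psi^{-1}$, $\mathsf g_{ij}=\Xi_i\cdot\Xi_j$ and $p=D\Psi^{-T}\nabla V$. Since $a(p)=D\Psi\,\mathsf g^{-1}D\Psi^T$, the chain rule and (2) give
$$F[U]\circ\Psi=\mathsf g^{ij}\mathsf g^{kl}(V_{ijkl}-p\cdot\Psi_{ijkl})+\cdots.$$
The omitted terms are bilinear in $(D^2\Xi,D^3\Xi)$ or cubic in $D^2\Xi$, with coefficients smooth in $D\Xi$.

The operator $(\mathsf g^{22})^{-2}\mathsf g^{ij}\mathsf g^{kl}\partial_{ijkl}-\Delta^2$ has no $\partial_y^4$ term, and it vanishes when $\mathsf g=I$. Also $\Delta^2\Psi=0$. Taking one $s$-derivative outside, we obtain
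$$(\mathsf g^{22})^{-2}F[U]\circ\Psi=\Delta^2V-f_0[V]-\partial_sf_1[V],\tag{12}$$
where
$$f_1[V]=e(D\Xi)[D^3\Xi],\qquad f_0[V]=\tilde b(D\Xi)[D^2\Xi,D^3\Xi]+\tilde c(D\Xi)[D^2\Xi,D^2\Xi,D^2\Xi].$$
The coefficients are smooth wherever $D\Psi$ is invertible, and $e$ vanishes on orthonormal frames.

Let $V,\tilde V$ satisfy the first condition in (11), with $\eta$ small in terms of $M$. Then $e(D\Xi)=O(\eta)$. With $w=\tilde V-V$ and $\mathbf E=E(\Xi)+E(\tilde\Xi)$, the mean value theorem gives, for $y\le3r$,
$$\begin{aligned}y^3|f_1[\tilde V]-f_1[V]|^2&\le C\big(\eta^2E(w)+|\nabla w|^2\mathbf E\big),\\ y^2|f_0[\tilde V]-f_0[V]|&\le C\big(\mathbf E^{1/2}E(w)^{1/2}+|\nabla w|\mathbf E\big).\end{aligned}\tag{13}$$
The product rule in Hölder spaces similarly gives
$$y^3|f_0[\tilde V]-f_0[V]|_{0,x}+y^2|f_1[\tilde V]-f_1[V]|_{1,x}\le C\eta|\nabla w|_{3,x}.$$
We also have $y^2|f_0[V]|\le CE(\Xi)$ and $y^3f_1[V]^2\le C\eta^2E(\Xi)$.

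Put $\chi_r=1-\psi(y/r)$. If both functions are $\eta$-good, Cauchy–Schwarz and the monotonicity of $\kappa$ yield
$$\|\chi_rf[V]\|_{\mathcal Y_1}\le C\eta^2,\qquad \|\chi_r(f[\tilde V]-f[V])\|_{\mathcal Y_\kappa}\le C\eta\|\tilde V-V\|_{\mathcal X_\kappa}.\tag{14}$$

*Step 3: proof of (a).* Set $V_0=\mathcal E(g_0\circ\gamma,\mathbf p\cdot m)$. By Lemma 7, $\|V_0-\bar V\|_{\mathcal X_1}\le C\varepsilon$.

Consider the complete metric space of periodic $w$ with $w(\cdot,0)=0$ and $\|w\|_{\mathcal X_1}\le\varepsilon$. For these $w$, the function $V_0+w$ is $C\varepsilon$-good. By Lemma 6 and (14), the map
$$w\mapsto\mathcal G(\chi_rf[V_0+w])$$
has values of norm at most $C\varepsilon^2$ and Lipschitz constant $C\varepsilon$. If $\varepsilon_*$ is small, it has a fixed point $w$.

Put $V=V_0+w$ and $U=V\circ\Psi^{-1}$. By (12), $F[U]=0$ on $\Psi(\{0<y<r\})$, and $U$ is smooth there by elliptic regularity. Lemmas 6 and 7 show that $U$ attains the boundary data. Goodness gives the first estimate of (a), with $r_0=r/C$.

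For two sets of data, (14) gives
$$\|V_1-V_2\|_{\mathcal X_1}\le C\|\mathbf p_1-\mathbf p_2\|_\infty+C\varepsilon\|V_1-V_2\|_{\mathcal X_1}.$$
This proves the second estimate.

*Step 4: proof of (b).* Choose $r'\le r/4$ so small that $d\circ\Psi<r_1$ for $y<4r'$, and $K(r')^\delta\le\varepsilon_*$. Now put
$$w=\chi_{r'}(U'\circ\Psi-V),\qquad\tilde V=V+w.$$
The boundary values agree, so $|w|_{4,x}\le\eta y$, where $\eta=C\varepsilon_*$. After enlarging this constant, $V$ is $\eta$-good and $\tilde V$ satisfies the first condition in (11). Also $\nabla w\to0$ nontangentially almost everywhere.

By (12), $w$ solves (9) with
$$f=\chi_r(f[\tilde V]-f[V])+(f_*,0).$$
Here $f_*$ is the left side of (12) for $\tilde V$ when $y<r$, and $f_*=0$ for $y\ge2r'$. We have $|f_*|_{0,x}\le CKy^{\delta-3}$ for $y\le r'/2$, and $|f_*|_{0,x}\le C\eta y^{-3}$ everywhere. Hence
$$|f_*|_{0,x}\le C\eta\,(y/r')^\delta y^{-3}\,1_{\{y\le3r'\}}.\tag{15}$$

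We next show that $w$ satisfies a Carleson bound. Apply Lemma 5 with $\Lambda=C\eta$. By (13), (15) and $\mathbf E\le3E(\Xi)+2E(w)$,
$$\int_{\mathcal R}E(w)\le C\eta^2\ell+C\eta\int_{\mathcal R}E(w).$$
These integrals are finite because $y_0>0$. Absorb the last term and let $y_0\to0$. This shows that $w\in\mathcal X_1$ and that $\tilde V$ is $C\eta$-good. Therefore $f\in\mathcal Y_1$, and $w=\mathcal Gf$ by Lemma 6.

Finally take $\kappa=(h+y)^\delta$. The norm $\|w\|_{\mathcal X_\kappa}$ is finite, since $\kappa\ge h^\delta$. Lemma 6, (14) and (15) give
$$\|w\|_{\mathcal X_\kappa}\le C\eta\|w\|_{\mathcal X_\kappa}+C\eta(r')^{-\delta},$$
uniformly in $h$. Absorbing and letting $h\to0$ gives $|\nabla w|_{3,x}\le C\eta(y/r')^\delta$. Since $w(\cdot,0)=0$, this proves (b). ∎

## 7. Proofs of the theorems

Given $r_0$ from Proposition 8, let $\vartheta$ be a smooth cutoff equal to $1$ on $\{d\le r_0/4\}$ and to $0$ on $\{d\ge r_0/2\}$, with $|\nabla\vartheta|\le C/r_0$.

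### Proof of Theorem A(a)

Approximate $\bar u$ within $\varepsilon$ in $C^1(\overline\Omega)$ by a smooth function on $\mathbb R^2$. After replacing $M$ by $M+1$ and $\varepsilon$ by $3\varepsilon$, we are in setting (L).

Take $U$ from Proposition 8 and put
$$\Phi=\vartheta U+(1-\vartheta)\tilde u,\qquad \tilde u=\bar u+\varphi_{r_0/8}*(u_0-\bar u)\quad\text{on }\{d>r_0/8\}.$$
We have $|U-u_0|\le C\varepsilon d$ and $|\tilde u-u_0|\le\varepsilon r_0$. Hence $|\nabla\Phi-\nabla\bar u|\le C\varepsilon$.

On $\{d<r_0/4\}$ we have $\Phi=U$. There $F[\Phi]=0$, and the estimate of Proposition 8(a) is available. On $\{d>r_0/10\}$, the $C^{3+1/2}$ norm of $\nabla\Phi$ is bounded in terms of $\Omega,\bar u,M,\varepsilon$.

Since $\rho\le T^{1/4}$ and $\rho^4/\omega\le T^{3/4}$, a sufficiently small $T=T(\Omega,\bar u,M,\varepsilon)$ gives
$$N(\Phi-\bar u)+\|F[\Phi]\|_Y\le C\varepsilon.$$
Lemma 3 now proves the claim. ∎

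### Proof of Theorem A(b)

At the cost of doubling $\eta_0$ and increasing $M$, we may again assume that $\bar u$ is smooth. Let $u,u'$ be two solutions and put $w=u-u'$. Their common data satisfy $\mathcal D\le C\eta_0$. For small $\eta_0$, Proposition 8 provides a collar solution $U$.

It suffices to treat $T\le T_1(\Omega,\bar u,\eta_0)$, since the argument can then be repeated with steps of fixed length. If $T_1$ is small, Lemma 1 applies on every $P_\rho(z)$, with $p=\nabla\bar u(x)$. It gives $N(u-\bar u),N(u'-\bar u)\le C\eta_0$. The same holds for forward time translates.

Fix $t_0>0$. For $t\in[t_0,T]$ and $d(x)<t_0^{1/4}$, Lemma 1 gives
$$|\nabla u(t)-\nabla\bar u(x)|_{3,x}\le C\eta_0,\qquad d\,|\nabla u_t|\le Cd^{-3}.$$
Since $u_t$ is bounded for these times, interpolation yields
$$|F[u(t)]|_{0,x}=|u_t(t)|_{0,x}\le K(t_0)d^{-3/2}\le K(t_0)d^{\delta-3}.$$
The same bounds hold for $u'$. Proposition 8(b) compares both solutions with $U$, and gives
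$$|w|\le K'(t_0)d^{1+\delta}\qquad\text{on }\Omega\times[t_0,T].$$

Lemma 4 therefore applies to the translates by $t_0$. It yields
$$|w(x,t_0+t)|\le C\eta_0\,\omega(x,t)\qquad\text{on }\{d\le t^{1/4}\},$$
with $C$ independent of $t_0$. Letting $t_0\to0$ shows that Lemma 4 applies to $u,u'$ themselves. Since $w(\cdot,0)=0$, we conclude that $w=0$.

Finally, decrease $\varepsilon_0$ so that $C_0\varepsilon_0\le\eta_0$. ∎

### Proof of Theorem A(c)

Take $\bar u=u_0$. Part (a) applies with every $\varepsilon\le\varepsilon_0$, and the resulting solutions agree by (b). Thus $\nabla u(t)\to\nabla u_0$ uniformly as $t\to0$.

For $t\ge t_0>0$ we have $|\nabla(u(t)-\Phi)|\le C(t_0)d^\delta$. Together with interior smoothness, this makes $t\mapsto\nabla u(t)-\nabla u(T)$ continuous from $(0,T]$ into $C_0(\Omega)$. By the previous paragraph it extends continuously to $t=0$. Since $\nabla u_0$ is continuous on $\overline\Omega$, we get $u\in C([0,T];C^1(\overline\Omega))$.

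If two solutions in this space agree up to a time $t_1<T$, then (b) with $\bar u=u(t_1)$ shows that they agree slightly longer. This proves uniqueness. ∎

### Proof of Theorem B

*Global existence.* We work in setting (G) and apply Proposition 8 with $\varepsilon=\varepsilon_*$. Let $U$ and $\bar U$ correspond to the data $(u_0,g)$ and $(\bar u,\partial_\nu\bar u)$. Then $v=U-\bar U$ satisfies $|\nabla v|_{3,x}\le C\mathcal D$.

By (4) and $F[\bar u]=0$, Proposition 8(b) applies to $\bar u$. Near the boundary it gives
$$|\bar u-\bar U|_{4,x}\le Cd^{1+\delta}.\tag{16}$$

Let $c_0$ be any value of $u_0-\bar u$. Then $|v-c_0|\le C\mathcal D$ on $\{d<r_0\}$. Put
$$\Phi=\bar u+c_0+\vartheta(v-c_0).$$
This function attains the boundary data, and $|\nabla(\Phi-\bar u)|_{3,x}\le C\mathcal D$. In particular $|F[\Phi]|_{0,x}\le C\mathcal Dd^{-3}$.

Near the boundary we can do better. The functions $\bar u$, $\bar U$ and $\bar U+v$ are all stationary there, so
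$$F[\Phi]=F[\bar u+v]-F[\bar u]-F[\bar U+v]+F[\bar U].$$
This is a second difference of $F$. Rescaling and (16) give
$$|F[\Phi]|_{0,x}\le Cd^{-3}|\nabla v|_{3,x}\,|\nabla(\bar u-\bar U)|_{3,x}\le C\mathcal Dd^{\delta-3}.$$

By (3), Lemma 3 applies with $\mu=C\mathcal D$ for every $T$. The fixed points for different $T$ agree by uniqueness in the contraction ball. We obtain a global solution with
$$N(u-\bar u)\le C\mathcal D,\qquad t|u_t|\le C\mathcal D\omega,\qquad |u-\Phi|\le C\mathcal D\omega\ \text{ on }\{d\le t^{1/4}\}.$$
For small $\varepsilon_1$ it lies in the uniqueness class of Theorem A(b).

*Convergence.* For $\sigma>0$, these bounds allow us to apply Lemma 4 to $u(\cdot,\sigma+\cdot)$ and $u$. Since $\|\nabla(u(\sigma)-u_0)\|_\infty\le C\mathcal D$, we obtain, uniformly in $\sigma$,
$$\|u(t+\sigma)-u(t)\|_{W^{1,\infty}}\le C\mathcal De^{-\lambda t}\qquad(t\ge0),$$
$$|u(t+\sigma)-u(t)|_{4,x}\le C\mathcal De^{-\lambda t}d^{1+\delta}\qquad(t\ge1).$$
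Hence $u(t)$ has a limit $u_\infty$, and $u_\infty-u(t)$ obeys the same bounds. So $u_\infty$ attains the boundary data. Also $F[u_\infty]=-\lim u_t=0$, and $u_\infty$ is smooth by elliptic regularity.

For any function $\phi$, the bounds $|\nabla\phi|\le Kd^\delta$ and $|D^2\phi|\le Kd^{\delta-1}$ imply $[\nabla\phi]_{C^\delta(\overline\Omega)}\le CK$. This gives the $C^{1,3/4}$ estimate.

*Regular boundary data.* Let $\phi\in C^{4+\alpha}(\overline\Omega)$ be the biharmonic function with the given boundary data [GGS]. Interior estimates give $|D^5\phi|\le C/d$. So Proposition 8(b) applies to $\phi$, provided $\varepsilon_1$ is small compared with $\varepsilon_*$.

Near the boundary, $\Phi-U=\bar u-\bar U$. Thus each of $\phi-U$, $U-\Phi$ and $\Phi-u(t)$, for $t\ge1$, is $O(d^{1+\delta})$ in $|\cdot|_{4,x}$. Hence $u(t)$ is bounded in $C^{1,\delta}(\overline\Omega)$ for $t\ge1$.

We now use [G1, Theorem 1(a)], with the norm bound from Step 5 of its proof. It states that, for $C^{4+\alpha}$ domains and boundary data in $C^{4+\alpha}\times C^{3+\alpha}$, a bounded set of compatible $C^{1+\alpha}$ initial functions has solutions on a common time interval. These solutions are continuous in $C^1(\overline\Omega)$, and they are uniformly bounded in $C^{4+\alpha}(\overline\Omega)$ at each fixed positive time.

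Start these solutions from $u(t)$, $t\ge1$. By Theorem A(c) they coincide with $u$. Using first the exponent $\min(\alpha,\delta)$ and then the exponent $\alpha$, we find that $u(t)$ is bounded in $C^{4+\alpha}(\overline\Omega)$ for $t\ge3$. Interpolation with the exponential decay in $C^0$ gives exponential convergence in $C^{4+\beta}(\overline\Omega)$. ∎
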